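\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\abs}[1]{|#1|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\om}{\omega}

\begin{document}
\title[]{Large strongly cospectral sets in Cayley graphs from one congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sin proved that abelian Cayley graphs, and even cubelike graphs, can have
arbitrarily many mutually strongly cospectral vertices. We give a short proof
based on one congruence for the eigenvalues. It also shows that the exponent in
the square-root bound of \'Arnad\'ottir and Godsil for cubelike graphs is best possible.
\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be the adjacency matrix of a finite simple graph, and write
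\[
A=\sum_r\theta_rE_r,
\]
with one orthogonal projector $E_r$ for each distinct eigenvalue $\theta_r$.
Denote by $e_a$ the standard basis vector indexed by a vertex $a$. Vertices $a$
and $b$ are {\it strongly cospectral} when $E_re_a=\pm E_re_b$ for every $r$,
where the sign may depend on $r$.

This equivalence relation comes from the theory of quantum walks, where it is a
necessary condition for perfect state transfer \cite{G12}. A vertex has perfect
state transfer with at most one other vertex \cite{K}, and Coutinho
\cite[Problem 9]{CPhD} asked how large a strong cospectrality class can be.
Cartesian products of paths give classes of unbounded size (an observation of
Coutinho; see \cite[\S3]{CS}), but they are not vertex-transitive.
\'Arnad\'ottir and Godsil \cite{AG} found classes of size four in {\it cubelike}
graphs, the Cayley graphs of the groups $\F_2^n$. Sin \cite{Sin} then proved that
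{\it strong cospectrality classes in abelian Cayley graphs, and even in cubelike
graphs, can be arbitrarily large}. He gave two constructions. In the first, on a
product of cyclic $2$-groups, Galois theory shows that every involution is
strongly cospectral with the identity. The second is cubelike, and depends on
the hyperplane sections of quadrics over $\F_2$ in rapidly increasing dimensions.
These are the only earlier proofs known to us.

Our purpose is to give a simpler proof. After recalling the usual character
criterion in \S\ref{Cayley}, we prove the theorem in \S\ref{lines} with a single
construction depending on a prime power $q$. For even $q$ the graphs are
cubelike, and for odd $q$ every involution is strongly cospectral with the
identity. The argument rests on two facts: a character sums to $0$ or $q$ over a
subgroup of order $q$, and binary expansions are unique. It needs no Galois
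theory, quadratic forms or induction. The graphs are also much smaller. A class
of size at least $2^k$ occurs in a cubelike graph of dimension $2k+O(\log k)$,
whereas the dimension in \cite{Sin} exceeds $2^k$.

The plan of arranging for an eigenvalue to record $k$ signs, one at each of $k$
scales, is Sin's. The idea of reading one sign from an eigenvalue modulo $4$ goes
back to Bernasconi, Godsil and Severini \cite{BGS}, and stronger divisibility
conditions were used by Cheung and Godsil \cite{CG}. Unions of lines in $\F_q^2$
and their character sums are familiar from Dillon's partial spread difference
sets \cite{D}. What we add is the use of their translates as substitutes,
modulo $q$, for edge weights.

Theorems 3.5 and 4.4 of \cite{Sin} are stated for particular graphs. To cover
those statements as well, we give short direct proofs of both in \S\ref{products}.
That section is not needed for the existence theorem. The last section compares
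our examples with the upper bound of \cite{AG}.

\section{Strong cospectrality in abelian Cayley graphs}\label{Cayley}
Throughout, $G$ is a finite abelian group, written additively, and $S=-S$ is a
subset of $G\setminus\{0\}$. In $\Cay(G,S)$ the vertices $g,h\in G$ are adjacent
when $h-g\in S$. For a character $\chi$ of $G$ and $T\subseteq G$, put
$\chi(T)=\sum_{t\in T}\chi(t)$. If $T$ is a subgroup, this sum is $\abs{T}$ when
$\chi$ is trivial on $T$, and $0$ otherwise.

We say that $\chi(S)$ {\it determines} $\chi(z)$ if any two characters with the
same sum over $S$ have the same value at $z$. The next lemma is well known
(see \cite[\S\S4--5]{AG}), and we include its proof.

\begin{lemma}\label{criterion}
A vertex $z$ of $\Cay(G,S)$ is strongly cospectral with $0$ if and only if $2z=0$
and $\chi(S)$ determines $\chi(z)$. These vertices form a subgroup $G_{sc}$ of $G$.
\end{lemma}
\begin{proof}
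The characters, viewed as column vectors, form an orthogonal basis, and
$A\chi=\chi(S)\chi$. Hence
\[
E_re_z=\frac1{\abs{G}}\sum_{\chi:\ \chi(S)=\theta_r}\overline{\chi(z)}\,\chi .
\]
So $E_re_z=\pm E_re_0$ exactly when the characters in this sum all take the value
$1$, or all take the value $-1$, at $z$. Moreover, $\chi(z)=\pm1$ for all $\chi$
exactly when $2z=0$. This proves the criterion, and the set of elements satisfying
it is closed under addition since $\chi(z+z')=\chi(z)\chi(z')$.
\end{proof}

\section{Cayley graphs from lines in a plane}\label{lines}

\subsection{The idea}
Give weight $2^{i-1}$ to the edges of the $k$-cube in the $i$-th direction. The
eigenvalues are the numbers $\pm1\pm2\pm\cdots\pm2^{k-1}$, each of which
determines its $k$ signs, so all $2^k$ vertices of this weighted graph are
strongly cospectral. It remains to remove the weights. Modulo $q$, every
character sums to $-1$ over the nonzero elements of a subgroup of order $q$. Thus
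$w$ such subgroups, meeting pairwise in $0$, behave like the weight $-w$.

\subsection{The construction}
Let $k\ge2$, let $q\ge2^{k+1}$ be a prime power, and let $W$ be the additive
group of $\F_q^2$. By a {\it line} we mean one of the $q+1$ one-dimensional
$\F_q$-subspaces of $W$. Suppose that $G$ contains $W$, and that
$z_1,\dots,z_k\in G\setminus W$ are involutions in distinct cosets of $W$. The
basic example is $G=\F_2^k\oplus W$, with the $z_i$ forming a basis of $\F_2^k$.

For each $i$ choose any $2^{i-1}$ lines, let $D_i$ be the set of nonzero vectors
on them, and put
\begin{equation}\label{Sdef}
S=\bigcup_{i=1}^k\,(z_i+D_i).
\end{equation}
The union is disjoint, $S=-S$, and $0\notin S$.

\begin{lemma}\label{congruence}
For every character $\chi$ of $G$, the eigenvalue $\chi(S)$ is an integer, and
its residue modulo $q$ determines $\chi(z_1),\dots,\chi(z_k)$.
\end{lemma}
\begin{proof}
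For a line $L$, the sum $\chi(L\setminus\{0\})$ is $-1$ or $q-1$. Distinct lines
meet only in $0$, so $\chi(D_i)$ is an integer congruent to $-2^{i-1}$ modulo $q$.
Write $\chi(z_i)=1-2a_i$ with $a_i\in\{0,1\}$. Then
\[
\chi(S)=\sum_{i=1}^k\chi(z_i)\chi(D_i)\equiv 1-2^k+\sum_{i=1}^k a_i2^i\pmod q.
\]
Since $0\le\sum_i a_i2^i<2^{k+1}\le q$, the $a_i$ can be read off as binary digits
of the least nonnegative residue of $\chi(S)+2^k-1$.
\end{proof}

Sin's theorem now follows.

\begin{theorem}\label{main}
Let $k\ge2$ and let $q\ge2^{k+1}$ be a prime power. Take $G=\F_2^k\oplus\F_q^2$,
let $z_1,\dots,z_k$ be a basis of $\F_2^k$, and define $S$ by \eqref{Sdef}. Then
$\Cay(G,S)$ has integer eigenvalues, and the $2^k$ elements of $\F_2^k$ are
mutually strongly cospectral. Moreover:
\begin{enumerate}
\item[(a)] if $q$ is odd, then $G_{sc}$ contains every involution of $G$ and has
order exactly $2^k$;
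\item[(b)] if $q$ is even, then the graph is cubelike.
\end{enumerate}
In particular, strong cospectrality classes in cubelike graphs have unbounded size.
\end{theorem}
\begin{proof}
By Lemmas~\ref{criterion} and~\ref{congruence}, the eigenvalues are integers and
the subgroup $G_{sc}$ contains each $z_i$. If $q$ is odd, then
$\F_2^k=\{z\in G\mid 2z=0\}$, which contains $G_{sc}$. If $q$ is even, then $G$ is
an elementary abelian $2$-group.
\end{proof}

These graphs are connected. Indeed, as $q\ge3$, every vector on a line is a
difference of two nonzero vectors on it. So the subgroup generated by $z_2+D_2$
contains two lines, and hence $W$. It follows that the set \eqref{Sdef} generates
$G$ whenever the images of the $z_i$ generate $G/W$.

\subsection{Smaller cubelike graphs}
Lemma~\ref{congruence} asks only that the $z_i$ be distinct and nonzero modulo
$W$, so the quotient $G/W$ can be very small.

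\begin{theorem}\label{small}
For every $k\ge2$ there is a connected cubelike graph of dimension
$2k+2+\lceil\log_2(k+1)\rceil$ with $\abs{G_{sc}}\ge2^k$.
\end{theorem}
\begin{proof}
Let $q=2^{k+1}$ and $r=\lceil\log_2(k+1)\rceil$, so that $2^{r-1}\le k<2^r$. In
$G=\F_2^r\oplus W$ take $z_i=(u_i,w_i)$, where the $u_i$ are distinct and nonzero
and the $w_i$ are linearly independent over $\F_2$. The $z_i$ generate a group of
order $2^k$, which lies in $G_{sc}$ by Lemmas~\ref{criterion}
and~\ref{congruence}. There are too many $u_i$ to lie in a proper subspace of
$\F_2^r$, so the graph is connected.
\end{proof}

\section{Sin's cartesian products}\label{products}
We turn to the two families defined in \cite{Sin}. Only Lemma~\ref{criterion} is
used from the preceding sections.

\subsection{Heterocyclic groups}
Let $J$ be a nonempty finite set of integers $j\ge3$, and let
$G=\bigoplus_{j\in J}\langle x_j\rangle$, where $x_j$ has order $2^j$. Put
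\[
T_j=\{tx_j\mid t\text{ odd},\ \abs{t}<2^{j-2}\},\qquad
S=\bigcup_{j\in J}T_j,\qquad z_j=2^{j-1}x_j.
\]
The sets $T_j$ and $z_j+T_j$ partition
$O_j=\langle x_j\rangle\setminus\langle2x_j\rangle$. In place of the induction
with Galois automorphisms in \cite{Sin}, we shall read $\chi(z_j)$ from one
coordinate of $\chi(S)$.

\begin{theorem}[{\cite[Theorem 3.5]{Sin}}]
For this graph $\Cay(G,S)$, we have $G_{sc}=\{z\in G\mid 2z=0\}$, a group of order
$2^{\abs{J}}$.
\end{theorem}
\begin{proof}
Let $m=\max J$ and let $\om$ be a primitive $2^m$-th root of unity. Since
$X^{2^{m-1}}+1$ is irreducible over $\Q$, the powers $\om^t$ with $0\le t<2^{m-1}$
form a basis of $\Q(\om)$. For $j\in J$ let $c_j:\Q(\om)\to\Q$ be the coordinate
belonging to the basis element $\om_j=\om^{2^{m-j}}$. Then $c_j$ vanishes on $\Q$,
and on all $2^m$-th roots of unity except $\pm\om_j$, both of which have order $2^j$.

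Let $\chi$ be a character and let $l\in J$. If $\chi(z_l)=1$, then
\[
2\chi(T_l)=\chi(O_l)=\chi(\langle x_l\rangle)-\chi(\langle2x_l\rangle)
\]
is an integer, so $c_j(\chi(T_l))=0$. If $\chi(z_l)=-1$, then $\chi$ maps $O_l$
bijectively onto the roots of unity of order $2^l$, and the image of $T_l$
contains exactly one from each pair $\pm\xi$. In that case $c_j(\chi(T_l))$ is
$\pm1$ for $l=j$ and $0$ for $l\ne j$. Summing over $l$, we find that
$c_j(\chi(S))\ne0$ if and only if $\chi(z_j)=-1$. As the $z_j$ generate
$\{z\mid 2z=0\}$, Lemma~\ref{criterion} completes the proof.
\end{proof}

\subsection{Quadrics over $\F_2$}
Let $G=V_1\oplus\cdots\oplus V_k$, where $V_i=\F_2^{m_i}\oplus\F_2^{m_i}\oplus\F_2$
has dimension $n_i=2m_i+1\ge5$. The zeros in $V_i$ of the quadratic form
$(x,y,t)\mapsto x\cdot y+t^2$ are the $2^{n_i-1}$ vectors $(x,y,x\cdot y)$. Obtain
$S_i$ from this set by replacing $0$ with $p_i=(0,0,1)$, and put $S=\bigcup_iS_i$.
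We keep Sin's comparison of scales, but a standard character sum takes the place
of the classification of hyperplane sections.

\begin{theorem}[{\cite[Theorem 4.4]{Sin}}]
If $n_i>2n_{i-1}+7$ for $2\le i\le k$, then this graph $\Cay(G,S)$ has
$\abs{G_{sc}}\ge2^k$.
\end{theorem}
\begin{proof}
If $\chi$ restricts to $(x,y,t)\mapsto(-1)^{u\cdot x+v\cdot y+at}$ on $V_i$, then
\[
\chi(S_i)=(-1)^a-1+\sum_{x,y}(-1)^{u\cdot x+v\cdot y+a\,x\cdot y}.
\]
For $a=0$ this is $0$ or $4^{m_i}$. For $a=1$ the sum over $x$ vanishes unless
$y=u$, and we get $-2\pm2^{m_i}$. These four numbers are at least $2^{m_i}-2>0$
apart. In particular $\chi(S_i)$ determines $\chi(p_i)=(-1)^a$.

Now let $\chi(S)=\psi(S)$, and suppose that $\chi(S_i)\ne\psi(S_i)$ for some $i$.
The largest such $i$ satisfies $i\ge2$ and
\[
2^{m_i}-2\le\abs{\chi(S_i)-\psi(S_i)}\le\sum_{l<i}2\abs{S_l}
=\sum_{l<i}2^{n_l}<2^{n_{i-1}+1},
\]
which is impossible because $m_i>n_{i-1}+3$. So $\chi(S)$ determines every
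$\chi(p_i)$, and by Lemma~\ref{criterion} the independent vectors $p_1,\dots,p_k$
lie in $G_{sc}$.
\end{proof}

The value $\chi(S_i)=0$ corresponds to a hyperplane of $V_i$ through $p_i$ that
contains $2^{n_i-2}$ points of $S_i$. This is one more than the count in
\cite[Lemma 4.2(ii)]{Sin}; as the proof shows, the theorem is unaffected.

\section{Concluding remarks}
\'Arnad\'ottir and Godsil \cite[Corollary 8.3]{AG} proved that in a cubelike graph
of dimension $n\ge3$ a strong cospectrality class has at most
$2^{\lceil n/2\rceil-1}$ elements. For $k\ge2$, let $n(k)$ be the least $n\ge3$
for which some cubelike graph of dimension $n$ has $2^k$ mutually strongly
cospectral vertices. Their bound and Theorem~\ref{small} give
\[
2k+1\le n(k)\le 2k+2+\lceil\log_2(k+1)\rceil .
\]
Thus the exponent $1/2$ in the inequality $\abs{G_{sc}}<\abs{G}^{1/2}$ cannot be
lowered. The logarithmic term arises only because we keep the sets $z_i+D_i$
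disjoint by placing them in different cosets of $W$. We do not know whether
$n(k)-2k$ is bounded.

\end{document}
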